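\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ord{\mathrm{ord}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Konyagin--Pollack criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha,\beta$ be rational numbers other than $0,\pm1$. Konyagin and
Pollack showed that one auxiliary prime can certify that $\alpha$ has larger
multiplicative order than $\beta$ modulo infinitely many primes. We give a
short proof of their criterion in the style of Euclid, built on a single
congruence that comes from Euler's theorem. We also shorten the proof that
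almost all pairs of integers satisfy the criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $v_p$ be the valuation attached to a prime $p$, with $v_p(0)=\infty$. A
rational number $x$ with $v_p(x)=0$ reduces to an element of
$\mathbb{F}_p^\times$, whose order we call $\ord_p(x)$. This note concerns the
relative sizes of $\ord_p(\alpha)$ and $\ord_p(\beta)$ for two fixed numbers
$\alpha,\beta\in\Q^\times\setminus\{\pm1\}$.

The two orders agree for infinitely many $p$, by a theorem of Schinzel and
W\'ojcik \cite{SW92}. Unless $\alpha=\beta^{\pm1}$, they also differ for
infinitely many $p$ (see Corrales-Rodrig\'a\~nez and Schoof \cite{CS97}). It is
harder to prescribe which order is the larger. Just and Pollack \cite{JP21} call
the pair $\alpha,\beta$ \textsf{order-dominant} when
$\ord_p(\alpha)>\ord_p(\beta)$ infinitely often. They deduce from work of
J\"arviniemi \cite{J21} that, under the Riemann hypothesis for Dedekind zeta
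functions, this happens exactly when $\alpha$ is not a power of $\beta$. (Proofs
of that hypothesis have recently been announced; see, for instance,
\cite{ERH}. Nothing below depends on them.)

The elementary approach, which appears in work of Banaszak \cite{B98} and is
developed in \cite{JP21}, looks for odd primes $p$ such that
\begin{enumerate}
\item[(a)] $v_p(\alpha)=v_p(\beta)=0$,
\item[(b)] $v_p(\alpha^n-\beta)\ge1$ for some even integer $n$,
\item[(c)] $\leg{\alpha}{p}=-1$.
\end{enumerate}
Modulo such a prime, $\beta$ lies in $\langle\alpha^2\rangle$, which has index
$2$ in $\langle\alpha\rangle$, and so $\ord_p(\alpha)>\ord_p(\beta)$. Konyagin
and Pollack \cite{KP} call $\alpha,\beta$ a \textsf{special pair} if there are
infinitely many such $p$. Our purpose is to give a simpler proof of their main
theorem.

\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{thm:main}
Two numbers $\alpha,\beta\in\Q^\times\setminus\{\pm1\}$ form a special pair
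whenever some odd prime $q$ satisfies
\begin{enumerate}
\item[(i)] $v_q(\alpha)=v_q(\beta)=0$,
\item[(ii)] $\leg{\alpha}{q}=-1$,
\item[(iii)] $v_q(\alpha^{2k}-\beta)\ge v_q(\alpha^{q-1}-1)$ for some
$k\in\Z$.
\end{enumerate}
\end{thm}

From \cite{KP} we keep the idea of comparing two numbers $\alpha^n-\beta$ whose
$q$-adic valuations differ by $1$. There the second number is found by solving a
second $q$-adic congruence, so as to raise the valuation. A generalized Jacobi
symbol is then evaluated on a normalized ratio of the two numbers. This takes a
long analysis of cases, according to the signs of $v_p(\alpha)$ and
$v_p(\beta)$, with a separate treatment of $p=2$.

We make two changes. First, we lower the valuation instead of raising it. This
needs no cancellation, so the second exponent can simply be written down.
Second, we work with integers and with one modulus $D$ that contains all the
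unwanted primes. The case analysis then gives way to a single congruence, which
both keeps the unwanted primes out and determines the Jacobi symbol. Shifting an
exponent by a value of Euler's function to control finitely many primes is a
classical device. Compare P\'olya \cite{P21} and Moree and Stevenhagen
\cite{MS00}, and, nearer to the present problem, Mazur \cite{M06} and
\cite[\S2]{JP21}.

Konyagin and Pollack combine their criterion with the large sieve and the
P\'olya--Vinogradov inequality to obtain the following consequence.

\begin{thm}[{\cite[Theorem 1.2]{KP}}]\label{thm:almostall}
As $N\to\infty$, all but $O(N^{3/2}\log N)$ of the integer pairs $\alpha,\beta$
with $1<|\alpha|,|\beta|\le N$ are special.
\end{thm}

As a supplement, \S\ref{sec:almostall} derives this from
Theorem~\ref{thm:main} by one second-moment calculation.

\section{Preliminaries}

We use quadratic reciprocity in Euler's form: \emph{for a nonzero integer $A$
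and positive integers $t$ prime to $2A$, the Jacobi symbol $\leg{A}{t}$ depends
only on $t$ modulo $4|A|$.}

We also need a standard lemma, used in \cite{KP} as well, whose proof we
include. For rational $x,y$, the notation $x\equiv y\pmod{q^T}$ means
$v_q(x-y)\ge T$.

\begin{lem}\label{lem:lift}
Let $q$ be an odd prime, and let $x\ne1$ be a rational number with
$e:=v_q(x-1)\ge1$.
\begin{enumerate}
\item[(1)] For each positive integer $r$, we have $v_q(x^r-1)=e+v_q(r)$.
\item[(2)] For each $T\ge e$, the powers of $x$ cover every class modulo $q^T$
that is $1$ modulo $q^e$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=1+uq^e$. As $q$ is odd, the binomial theorem gives
\[
x^r\equiv1+ruq^e\pmod{q^{e+1}},\qquad x^q\equiv1+uq^{e+1}\pmod{q^{e+2}}.
\]
This proves (1) for $q\nmid r$ and for $r=q$, and iteration gives the general
case. By (1), the order of $x$ modulo $q^T$ is $q^{T-e}$. That is the size of
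the group of classes in (2), so $x$ generates this group.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $\alpha=a/b$ and $\beta=c/d$ in lowest terms, and consider the integers
\[
w_j=da^j-cb^j=db^j(\alpha^j-\beta)\qquad(j\ge0).
\]
Let $D$ be any positive multiple of $4abcd$ that is prime to $q$; such
multiples exist by (i). It suffices to find a prime $p\nmid qD$ satisfying
(a)--(c), since $D$ can be made divisible by any finite set of primes other
than $q$. We will construct positive integers $t,t'$, prime to $qD$ and each
dividing a term $w_j$ of even index, with $t'\equiv qt\pmod D$.

Put
\[
e=v_q(\alpha^{q-1}-1),\qquad h=v_q(\alpha^{\phi(qD)}-1).
\]
Then $1\le e\le h<\infty$, because $q-1\mid\phi(qD)$ and $\alpha\ne\pm1$.

\emph{The first term.} By (iii), $\alpha^{-2k}(\beta+q^{h+1})$ is $1$ modulo
$q^e$. By Lemma~\ref{lem:lift}(2), it is therefore a power of $\alpha^{q-1}$
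modulo $q^{h+2}$. So there are arbitrarily large even $n$ with
$\alpha^n\equiv\beta+q^{h+1}\pmod{q^{h+2}}$, and these have $v_q(w_n)=h+1$. Fix
such an $n$, large enough that $n\ge2v_p(D)$ for all $p$ and that the $w_j$ with
even $j\ge n$ all have the same sign. (The latter is possible since $|\alpha|^j$
tends to $0$ or $\infty$.) Factor
\[
w_n=q^{h+1}st,
\]
where $t$ is positive and prime to $qD$, and every prime factor of the integer
$s$ divides $D$.

\emph{The second term.} We shift $n$ by the even number
\[
m=|s|\,\phi(qD)=(q-1)\,\phi(D|s|).
\]
Since $q\nmid s$, Lemma~\ref{lem:lift}(1) gives $v_q(\alpha^m-1)=h$. The two
summands in $\alpha^{n+m}-\beta=\alpha^n(\alpha^m-1)+(\alpha^n-\beta)$ thus have
valuations $h$ and $h+1$, so that
\begin{equation}\label{eq:drop}
v_q(w_{n+m})=h.
\end{equation}
We claim also that
\begin{equation}\label{eq:euler}
w_{n+m}\equiv w_n\pmod{Ds}.
\end{equation}
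By the symmetry between $(a,c)$ and $(b,d)$, it is enough to check that
$a^{n+m}\equiv a^n\pmod{p^f}$ for each prime $p\mid D$, where $f=v_p(Ds)$. If
$p\nmid a$, this is Euler's theorem. If $p\mid a$, then $p\nmid b$ and
$v_p(c)\le v_p(D)<n$, so that $v_p(s)=v_p(w_n)=v_p(c)$. Hence
$f\le2v_p(D)\le n$, and both sides are $0$ modulo $p^f$.

\emph{Comparison.} By \eqref{eq:drop}, \eqref{eq:euler} and the condition on
signs, $w_{n+m}=q^hst'$ for a positive integer $t'$ prime to $q$. Dividing
\eqref{eq:euler} by $s$ and cancelling $q^h$, which is a unit modulo $D$, we
obtain
\begin{equation}\label{eq:key}
t'\equiv qt\pmod D.
\end{equation}
In particular, $t'$ is prime to $D$. Since $4ab\mid D$ and $ab=\alpha b^2$,
quadratic reciprocity and (ii) give
\[
\leg{ab}{t'}=\leg{ab}{qt}=-\leg{ab}{t}.
\]
So some prime $p\mid tt'$ has $\leg{\alpha}{p}=\leg{ab}{p}=-1$, which is (c).
This prime does not divide $qD$, so it is odd and satisfies (a). It divides
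$w_n$ or $w_{n+m}$, so it satisfies (b). \qed

\begin{rmk}
Hypothesis (ii) played no part in the proof of \eqref{eq:key}, so the argument
proves more. Assume (i) and (iii), and let $\chi$ be any Dirichlet character
with $\chi(q)\notin\{0,1\}$. If $D$ is taken divisible by the modulus of $\chi$,
then \eqref{eq:key} gives $\chi(t')\ne\chi(t)$. Hence infinitely many primes $p$
satisfy (a), (b) and $\chi(p)\ne1$. The character need not be quadratic, nor
related to $\alpha$.
\end{rmk}

\section{Proof of Theorem \ref{thm:almostall}}\label{sec:almostall}

Let $N$ be large, and let $\mathcal{Q}$ be the set of primes in
$(\frac12\sqrt N,\sqrt N]$. For integers $\alpha,\beta$, define
\begin{align*}
X&=\#\{q\in\mathcal{Q}:\ \alpha\text{ is a primitive root and }
\beta\text{ is a nonzero square mod }q\},\\
Y&=\#\{q\in\mathcal{Q}:\ q^2\mid\alpha^{q-1}-1\}.
\end{align*}
As observed in \cite{KP}, a prime counted by $X$ but not by $Y$ satisfies
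(i)--(iii), because $\beta$ is then an even power of $\alpha$ modulo $q$ and
$v_q(\alpha^{q-1}-1)=1$. So every non-special pair with $|\alpha|,|\beta|>1$
has $X\le Y$.

We bound the frequency of this event by Tur\'an's second-moment method, using
the Fej\'er weight familiar from proofs of the large sieve. The function
$F(x)=(\sin(\pi x)/\pi x)^2$, with $F(0)=1$, has Fourier transform
$\max(0,1-|\xi|)$. Set $W(n)=\frac1{2N}F(\frac n{2N})$. For integers $r$ and
$1\le M\le2N$, Poisson summation gives
\[
\sum_{n\equiv r\ (\mathrm{mod}\ M)}W(n)=\frac1M,
\]
as only the zero frequency contributes. Thus $W$ is a probability distribution
on $\Z$ that is exactly uniform modulo every $M\le2N$. Also, $W(n)\gg1/N$ for
$|n|\le N$.

Draw $\alpha$ and $\beta$ independently from $W$. A product of two primes of
$\mathcal{Q}$ is at most $N$, so the events counted by $X$ are pairwise
independent. The variance of $X$ is therefore at most its mean
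\[
\mu=\sum_{q\in\mathcal{Q}}\frac{\phi(q-1)}{q}\cdot\frac{q-1}{2q}
\gg(\#\mathcal{Q})^2\Big/\sum_{q\in\mathcal{Q}}\frac{q-1}{\phi(q-1)}
\gg\frac{\sqrt N}{\log N}.
\]
Here, as in \cite{KP}, we have used Cauchy--Schwarz, the prime number theorem,
and the bound $\sum_{q\le x}(q-1)/\phi(q-1)\ll x/\log x$ for the sum over
primes \cite[eq.~(10)]{G67}.

The congruence $x^{q-1}\equiv1\pmod{q^2}$ has $q-1$ solutions, and $q^2\le N$
for $q\in\mathcal{Q}$. So the mean of $Y$ is at most
$\sum_{q\in\mathcal{Q}}1/q\le2$. By the inequalities of Chebyshev and Markov,
\[
\Pr(X\le Y)\le\Pr(X\le\mu/2)+\Pr(Y\ge\mu/2)\le\frac4\mu+\frac4\mu .
\]
Each pair with $|\alpha|,|\beta|\le N$ is drawn with probability $\gg N^{-2}$.
Hence the number of these pairs with $X\le Y$ is
$\ll N^2/\mu\ll N^{3/2}\log N$. \qed

\end{document}
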